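# Excitations in the dilute $A_L$ lattice model: the exact gap for $L\ge4$ and the complete $E_7$ spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum of the dilute $A_4$ transfer matrix in regime 2 for every value of the nome, with no string hypothesis and no analyticity assumption. For $p<0$ the limiting eigenvalue ratios are exactly the products of the seven $E_7$ functions proposed by Batchelor and Seaton. For $p>0$ they are exactly the products with an even number of odd particles. For every $L\ge5$ we prove the inversion relations for all excitations and obtain the lowest band and the exact gap.

## 1. Introduction

The dilute $A_L$ model [1,2] is a solvable restricted solid-on-solid model on the square lattice. Its heights run from $1$ to $L$, and adjacent heights differ by at most one. Off criticality the weights are theta functions of nome $p$ [3]. In regime 2 the model realises the $\phi_{1,2}$ perturbation of the minimal model $\mathcal M_{L,L+1}$. For $L=4$ this is the thermal perturbation of the tricritical Ising model. That theory has seven particles with $E_7$ masses, three of which are odd under spin reversal [4].

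Batchelor and Seaton [5] conjectured the eigenvalue ratios for $L=4$ and $6$. They later recovered the $L=4$ formulae from numerically observed strings of Bethe roots [6]. Korff and Seaton [7] found the general form of the ratios for all $L$, and proposed the leading excitations, under assumptions on the roots and on analyticity. Suzuki [8] obtained $E_7$ and $E_6$ functional relations in the sector of the largest eigenvalue, using a duality and analytic properties checked numerically. None of these arguments proves that the excitations occur, or that there are no others.

In this paper we prove both statements for $L=4$, and treat the lightest excitation for all larger $L$. Put
$$\lambda=\frac{\pi(L+2)}{4(L+1)},\qquad \delta=\pi-3\lambda,\qquad |p|=e^{-\epsilon},\qquad x=u-\tfrac32\lambda ,$$
where $u$ is the spectral parameter and $0<|p|<1$. The *strip* is $|\mathrm{Re}\,x|<3\lambda/2$. The width $N$ of the periodic lattice is always even, and $\Lambda_0$ is the eigenvalue of largest modulus at $x=0$. A *limit ratio* is a function, not identically zero, which is a locally uniform limit in the strip of ratios $\Lambda/\Lambda_0$ along a sequence $N\to\infty$.

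With $\hat p=|p|^{\pi/6\lambda}$, define
$$\Theta(x)=\frac{\vartheta_1(\pi x/6\lambda,\hat p)}{\vartheta_2(\pi x/6\lambda,\hat p)},\qquad b_c(x)=\Theta(c-x)\Theta(c+x),\qquad g=b_{\lambda/2}. \tag{1.1}$$
For $0\le c<3\lambda/2$, the function $b_c$ is elliptic of order two, with periods $6\lambda$ and $i\epsilon$. In the strip it is holomorphic with zeros $\pm c$, and on the edges it has modulus one. On the imaginary axis it is non-negative and largest at $i\epsilon/2$. Also
$$b_c(x+d)\,b_c(x-d)=b_{c+d}(x)\,b_{c-d}(x),\qquad b_{-c}=b_c,\qquad b_{3\lambda/2}=1. \tag{1.2}$$

**Theorem 1.** *For $L\ge4$, every limit ratio is a finite product $\prod_i g(x-\zeta_i)$, where $|\mathrm{Re}\,\zeta_i|<\lambda$ and the $\zeta_i$ are permuted by $\zeta\to-\bar\zeta$. For $L\ge5$, every $g(x-i\theta)$ with $\theta$ real is a limit ratio, and the gap above the ground states at $x=0$ tends to*
$$m_1=-\log g(i\epsilon/2)=2\log\frac{\vartheta_4(5\pi/12,\hat p)}{\vartheta_4(\pi/12,\hat p)} .$$

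For $L=4$ we have $\delta=\pi/10$ and $\lambda=3\delta$. With the integers of Table 1, put
$$g_j(x)=\prod_a b_{(9-a)\delta/2}(x)=\prod_\beta g(x-\beta\delta/2),\qquad m_j=-\log g_j(i\epsilon/2). \tag{1.3}$$
Then $g_j(x+i\epsilon/2)$ is the function $r_j(u)$ conjectured in [5].

**Table 1.** The seven excitations of the dilute $A_4$ model.

| $j$ | parity | $a$ | $\beta$ |
|---|---|---|---|
| 1 | odd | 6 | 0 |
| 2 | even | 1, 7 | ±5 |
| 3 | odd | 4, 8 | ±2 |
| 4 | even | 5, 7 | ±1 |
| 5 | even | 2, 6, 8 | 0, ±4 |
| 6 | odd | 4, 6, 8 | 0, ±2 |
| 7 | even | 3, 5, 7, 9 | ±1, ±3 |

**Theorem 2.** *Let $L=4$. For $p<0$ there is one ground state, and the limit ratios are exactly the functions*
$$\prod_{i=1}^n g_{j_i}(x-i\theta_i),\qquad n\ge0,\quad\theta_i\in\mathbb R. \tag{1.4}$$
*For $p>0$ there are two ground states, and the limit ratios are exactly the products (1.4) with an even number of odd particles. The gap tends to $m_1$ for $p<0$ and to $m_2$ for $p>0$.*

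Sections 2 and 3 prove Theorem 1. Section 4 shows that every eigenvalue of the $A_4$ model satisfies the $E_7$ $Y$-system. In Section 5 we solve this system for the ground states, and recover the excited states from the torus partition function.

## 2. Inversion relations

Write $h(u)=\vartheta_1(u,p)/2p^{1/4}$ and
$$\rho(u)=h(2\lambda+u)h(2\lambda-u)h(3\lambda+u)h(3\lambda-u).$$
The face operator $X(u)$ changes the middle height of a two-step path. Its elements are the weights of [3, eq. (3.1)] multiplied by $h(2\lambda)h(3\lambda)$. It is real symmetric for real $u$. It satisfies the Yang–Baxter equation, crossing symmetry under $u\to3\lambda-u$, and
$$X(0)=h(2\lambda)h(3\lambda)>0,\qquad X(u)X(-u)=\rho(u). \tag{2.1}$$

We allow column $j$ to carry the spectral parameter $u-v_j$, with $v_j$ imaginary, and put $f(u)=\prod_jh(u-v_j)$. The row transfer matrices $T(u)$ commute, and crossing gives $T(u)^\dagger=T(3\lambda-\bar u)$. They therefore have a common eigenbasis. Let $t(x)$ be an eigenvalue of $T(3\lambda/2+x)$.

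Under a period of $\vartheta_1$, each weight acquires the multiplier of $h(u-3\lambda/2)^2$ times factors attached to its vertical edges. These factors cancel along a row. Hence $t$ is entire, and
$$t/f^2\ \text{ has periods }\pi,\ i\epsilon,\qquad t(-\bar x)=\overline{t(x)}. \tag{2.2}$$

Let $\mathcal V(u)$ be the auxiliary space of a row, spanned by the allowed steps between heights. Tensor products of these spaces are spanned by paths. By the Yang–Baxter equation, the image of $X(w)$ is an invariant subspace of $\mathcal V(u)\otimes\mathcal V(u+w)$. Transfer matrices are multiplicative on tensor products and additive in exact sequences.

We use three elementary fusion rules. The first follows from crossing and (2.1), and the other two are from [9, Sections 1.3 and 2].

- **(F1)** The image of $X(3\lambda)$ has one state at each height. Its transfer matrix is $\prod_j\rho(u-v_j)$.
- **(F2)** The image $\mathcal E$ of $X(2\lambda)$ has one state for each allowed step. Its transfer matrix is $f(u-3\lambda)f(u+2\lambda)T(u+\lambda)$.
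- **(F3)** There is an invariant subspace $\Omega\subset(\mathcal E\otimes\mathcal V)\cap(\mathcal V\otimes\mathcal E)$ with one state at each height. Its transfer matrix is $\prod_{k}f(u+k\lambda)$, with $k=-3,-2,-1,2,3,4$.

Column $j$ acts on two rows by $X_1(u-v_j)X_2(u+w-v_j)$. At $u=v_j$ this is a multiple of $X_2(w)$, and so vanishes on the quotient by the image of $X(w)$. Thus
$$T(u)T(u+w)-T_{\mathrm{Im}X(w)}(u)\quad\text{is divisible by } f(u). \tag{2.3}$$

Let $\kappa(x)$ be the solution of
$$\kappa(x-\tfrac32\lambda)\,\kappa(x+\tfrac32\lambda)=\rho(x) \tag{2.4}$$
for which $\log\kappa+2x^2/\epsilon$ is holomorphic and $i\epsilon$-periodic in $|\mathrm{Re}\,x|<3\lambda/2+\delta$, and real on the imaginary axis. It is obtained by Fourier series and is even. Up to normalisation it is the partition function per site proposed in [3]. It also satisfies
$$\kappa(x-\lambda)\kappa(x+\lambda)=h(\tfrac52\lambda+x)\,h(\tfrac52\lambda-x)\,\kappa(x). \tag{2.5}$$
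Indeed, the ratio $R$ of the two sides is periodic, has no zeros for $|\mathrm{Re}\,x|\le\lambda/2$, and is positive on the imaginary axis. By (2.4) it obeys $R(x+\lambda/2)R(x-\lambda/2)=1$, so all Fourier coefficients of $\log R$ vanish.

Define the $i\epsilon$-periodic functions
$$s(x)=\frac{t(x)}{\prod_j\kappa(x-v_j)},\qquad 1+Y(x)=s(x-\tfrac32\lambda)\,s(x+\tfrac32\lambda). \tag{2.6}$$

**Lemma 1.** *For every eigenvalue and all imaginary $v_j$, we have $|Y(x)|\le\eta:=8e^{-N\gamma}$ when $|\mathrm{Re}\,x|\le\delta/4$. Here $\gamma(\epsilon)$ is positive and continuous, and tends to infinity as $\epsilon\to0$.*

*Proof.* A shift of $u$ by $\pi$ is a gauge transformation, and $3\lambda=\pi-\delta$. By (F1), $Y(u)$ is therefore an eigenvalue of $T_{\mathcal B}(u)/\prod_j\rho(u-v_j)$, where $\mathcal B$ is the quotient of $\mathcal V(u)\otimes\mathcal V(u-\delta)$ by the image of $X(-\delta)$. It is holomorphic for $|\mathrm{Re}\,u|<\delta$, and by (2.3) it vanishes at each $v_j$.

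Since $\rho$ has no zeros on $[0,\delta)$, the matrix $X(u)$ is positive definite there. So $X(\delta)$ is positive semidefinite. Its kernel is the image of $X(-\delta)$, because the zero of $\rho$ at $\delta$ is simple. Thus $X(\delta)$ defines an inner product on $\mathcal B$.

Take $u-v_j=w+\delta/2$ with $w$ imaginary. The column acts by $\mathcal L=X_1(w+\delta/2)X_2(w-\delta/2)$. The Yang–Baxter equation and (2.1) give
$$\mathcal L^\dagger X_2(\delta)\,\mathcal L=|\rho(w+\delta/2)|^2X_1(\delta).$$
Each column is therefore $|\rho(u-v_j)|$ times an isometry. For height differences $0,\pm1,\pm2$, the space $\mathcal B$ has at most $2,2,1$ states. Hence the trace over $\mathcal B$ is a sum of eight operators, each of norm at most $\prod_j|\rho(u-v_j)|$. This gives $|Y|\le8$ on $\mathrm{Re}\,u=\delta/2$, and by (2.2) also on $\mathrm{Re}\,u=-\delta/2$.

Let $\mathcal G$ be the Green function of the cylinder $|\mathrm{Re}\,u|<\delta/2$ modulo $i\epsilon$. The maximum principle gives $|Y(u)|\le8\exp(-\sum_j\mathcal G(u,v_j))$. Now $\mathcal G$ is the sum of the $i\epsilon$-translates of the Green function of a strip. Its minimum $\gamma$ on $|\mathrm{Re}\,u|\le\delta/4$ thus has the stated properties. ∎

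Suppose $\eta<1$. Then $s$ has no zeros within $\delta/4$ of the edges of the strip, and on the edges $1-\eta\le|s|^2\le1+\eta$. The number of zeros of $s$ in the strip, counted modulo $i\epsilon$, is therefore unchanged under continuous changes of $p$ and the $v_j$. By (2.2) it is twice the winding number of $s$ along an edge, so it is even.

Call $s$ a *ground state* if it has no zeros in the strip. The maximum principle gives
$$1-\eta\le|s|^2\le1+\eta\ \text{ for ground states},\qquad |s(0)|^2\le(1+\eta)e^{-2\gamma'}\ \text{ otherwise}. \tag{2.7}$$
Here $\gamma'$ comes from the Green function of the whole strip, and has the same properties as $\gamma$.

**Lemma 2.** *Let all $v_j=0$, and let $s\to r\not\equiv0$ in the strip as $N\to\infty$. Then $r$ is a product as in Theorem 1. Ground states tend to $r=1$. For any other sequence, $0\le r(0)\le e^{-m_1}$.*

*Proof.* By Hurwitz's theorem, $r$ has no zeros in the strip at distance less than $\delta/4$ from an edge. Then (2.6) bounds $s$ on the lines at distance $\delta/8$ outside the strip. So $s$ converges across the edges, and $r(x-3\lambda/2)r(x+3\lambda/2)=1$.

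The function $s(x-\lambda)s(x+\lambda)-s(x)$ is now uniformly bounded for $|\mathrm{Re}\,x|\le\lambda/2+\delta/8$. By (F2), (2.3) and (2.5), it has a zero of order $N$ at $x=-\lambda/2$. Its limit therefore vanishes:
$$r(x-\lambda)\,r(x+\lambda)=r(x). \tag{2.8}$$
Thus $r$ continues to an elliptic function with periods $6\lambda$ and $i\epsilon$.

Its orders $d_k$ at the points $\zeta+k\lambda$ satisfy $d_{k-1}+d_{k+1}=d_k$. If three of these points lie in the strip, their orders are $(m,m+n,n)$ with $m,n\ge0$. Otherwise two lie in the strip and two on its edges, with orders $(0,m,m,0)$. By (1.2), $g$ also satisfies (2.8). Hence $r=C\prod_ig(x-\zeta_i)$ with $|\mathrm{Re}\,\zeta_i|<\lambda$, and $C=1$ by (2.8). The $\zeta_i$ are determined by $r$, so (2.2) gives their symmetry. In particular $r\ge0$ on the imaginary axis.

Finally, $|g(\lambda+iy)|^2=g(iy)$. By the maximum principle,
$$\max_y|g(\beta+iy)|^2\ \text{ increases strictly from }e^{-2m_1}\text{ to }e^{-m_1}\text{ for }0\le\beta\le\lambda. \tag{2.9}$$
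So a factor with $\mathrm{Re}\,\zeta_i=0$, or a pair $\zeta_i,-\bar\zeta_i$, contributes at most $e^{-m_1}$ to $r(0)$. ∎

It follows that for large $N$ every ground state has $s(0)>0$. This sign persists under the deformations above.

## 3. The dilute $A_L$ model and the lightest mass

Since zeros cannot cross the edges of the strip, we may count them in the ordered limit $\epsilon\to0$, with $N$ large and fixed and all $v_j=0$.

Write $W(dab\to c)$ for the weight which replaces $a$ by $c$ in the path $(d,a,b)$. Put $a'=a+1$ and $S_a=(-1)^a\vartheta_1(4a\lambda)/\vartheta_4(2a\lambda)$. We need the following weights [3]:
$$\begin{aligned}
W(aaa\to a)&=\frac{\vartheta_1(6\lambda-u)\vartheta_1(3\lambda+u)-c_a\vartheta_1(u)\vartheta_1(3\lambda-u)}{\vartheta_1(6\lambda)\vartheta_1(3\lambda)},\qquad c_a=\sum_\pm\frac{S_{a\pm1}}{S_a}\frac{\vartheta_4(2a\lambda\mp5\lambda)}{\vartheta_4(2a\lambda\pm\lambda)},\\
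W(aaa'\to a)&=\frac{\vartheta_1(3\lambda-u)\vartheta_4(2a\lambda+\lambda-u)}{\vartheta_1(3\lambda)\vartheta_4(2a\lambda+\lambda)},\\
W(aa'a\to a')&=\frac{\vartheta_1(3\lambda-u)\vartheta_1(4a\lambda+2\lambda+u)+(S_{a'}/S_a)\vartheta_1(u)\vartheta_1(4a\lambda-\lambda+u)}{\vartheta_1(3\lambda)\vartheta_1(4a\lambda+2\lambda)},\\
W(aaa\to a')&=\Big(\frac{S_{a'}}{S_a}\Big)^{1/2}\frac{\vartheta_1(u)\vartheta_4(2a\lambda-2\lambda+u)}{\vartheta_1(3\lambda)\vartheta_4(2a\lambda+\lambda)},\\
W(aaa'\to a')&=\frac{[\vartheta_4(2a\lambda+3\lambda)\vartheta_4(2a\lambda-\lambda)]^{1/2}}{\vartheta_4(2a\lambda+\lambda)}\,\frac{\vartheta_1(u)\vartheta_1(3\lambda-u)}{\vartheta_1(2\lambda)\vartheta_1(3\lambda)} .
\end{aligned}\tag{3.1}$$
Up to prefactors which cancel, and exponentially small relative errors, the conjugate modulus transformation gives
$$\vartheta_1(y)\simeq e^{-(y-\pi/2)^2/\epsilon}\ \ (0<y<\pi),\qquad \vartheta_1'(0)\simeq\frac{2\pi}\epsilon e^{-\pi^2/4\epsilon},\qquad \vartheta_4(y)\simeq\sum_{y_*}e^{-(y-y_*)^2/\epsilon}. \tag{3.2}$$
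The sum is over $y_*\in\pi/2+\pi\mathbb Z$ for $p>0$, and over $y_*\in\pi\mathbb Z$ for $p<0$. From (2.4),
$$\kappa(x)\simeq h(2\lambda)h(3\lambda)\,e^{(9\lambda^2/2-2x^2)/\epsilon}.$$

Let $H=-(\epsilon/2\pi)\,\partial_u\log(T/\kappa^N)$ at $u=0$. It is real symmetric. It is a sum of local terms $(\epsilon/2\pi)(\kappa'/\kappa-\partial_uW)$, each of which changes at most one height.

If $s$ has $2n$ zeros in the strip, its eigenvalue of $H$ tends to $n$. To see this, note that $\log|s|$ is harmonic within $\delta/4$ of the edge $\mathrm{Re}\,u=0$. There it is bounded above by $O(1/\epsilon)$, and its mean has slope $-2\pi n/\epsilon$. Its non-constant Fourier modes are therefore exponentially small near the edge.

Put $\alpha=\pi/(L+1)$, so that $4\lambda=\pi+\alpha$. Take $a=2$ for $p<0$ and $a=3$ for $p>0$, and suppose $L>2a$. Then $2a\lambda=y_*+a\alpha/2$, and (3.2) gives
$$\epsilon\log\frac{S_{a'}}{S_a}\to\frac{\pi^2}4-\frac{(a-1)\pi\alpha}2-\frac{3(2a+1)\alpha^2}4,\qquad c_a\simeq e^{(\pi^2-9\alpha^2)/4\epsilon}.$$
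The second term of $W(aa'a\to a')$ contributes $O(e^{E/\epsilon})$ to $H$. Here $E$ is the larger of $-(a-1)\pi\alpha$ and $\pi((2a+1)\alpha-\pi)/2$, and both are negative. The diagonal local energies therefore tend to
$$E(aaa)=0,\qquad E(aaa')=E(a'aa)=\frac14-\frac{(2a+1)\alpha}{4\pi},\qquad E(aa'a)=\frac12+\frac{(2a+1)\alpha}{2\pi}.$$
So the flat configuration at height $a$ has limiting energy $0$. Raising one site to $a'$ gives energy $1$. The operator $H$ does not connect two different configurations of this kind, so their plane-wave superpositions also have energy $1$.

For odd $L$ the sign of $p$ only relabels the heights [3]. Among $L\ge5$ this leaves only $L=6$, $p>0$. In that case we compress $H$ to configurations of the heights $3$ and $4$. The third weight in (3.1) must then be taken in its second form, given in [3]. By (3.2) and the symmetry $a\to7-a$, every diagonal local energy tends to $1/2$, and every off-diagonal one to $-1/2$. The compression thus tends to $\sum_j(1-\sigma^x_j)/2$. This again has energy $0$, and energy $1$ at every momentum.

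By the variational principle, for $L\ge5$ and large $N$ there is a ground state. Moreover, every momentum sector contains an eigenvalue with at most two zeros. By (2.7) and Lemma 2, $\Lambda_0/\kappa^N\to1$. The limit ratios are thus the non-zero limits of the functions $s$.

The eigenvalue of translation is $s(-3\lambda/2)$, which tends to $1$ for ground states. Choose momenta tending to $k\not\equiv0$. The eigenvalues just found then have exactly two zeros. They tend to $g(x-i\theta)$, where $g(-3\lambda/2-i\theta)=e^{ik}$. This phase winds once round the circle as $\theta$ runs through a period. We obtain every $\theta$ but one, and the last follows by taking a limit. With Lemma 2, this proves Theorem 1 for $L\ge5$.

For $L=4$ we count the ground states. As $\epsilon\to0$, (2.7) shows that $s(0)\to1$ for these and $s(0)\to0$ for all other eigenvalues. Their number is therefore
$$\lim\ \kappa(0)^{-N}\,\mathrm{Tr}\,T(3\lambda/2)=\lim\ \mathrm{Tr}\,(\chi^{162}\mathbf W)^N,\qquad\chi=e^{-(\pi/20)^2/\epsilon}.$$
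Here $\mathbf W$ is the symmetric tridiagonal matrix $\mathbf W_{ab}=W(aab\to b)$ at $u=3\lambda/2$. It is invariant under $a\to5-a$, and (3.1)–(3.2) give

| | $\mathbf W_{11}$ | $\mathbf W_{12}$ | $\mathbf W_{22}$ | $\mathbf W_{23}$ |
|---|---|---|---|---|
| $p>0$ | $\chi^{-162}$ | $O(\chi^{-122})$ | $O(\chi^{-82})$ | $O(\chi^{-2})$ |
| $p<0$ | $O(\chi^{-82})$ | $O(\chi^{-2})$ | $\frac12\chi^{-162}$ | $\frac12\chi^{-162}$ |

Thus $\chi^{162}\mathbf W$ tends to a projector, of rank two for $p>0$ and rank one for $p<0$. These are the numbers of ground states for all large $N$ and all imaginary $v_j$. This also completes the proof of Theorem 1.

## 4. The dilute $A_4$ model and the $E_7$ functional relations

From now on $L=4$. Fix an eigenvalue $t$ and a generic $x$. A subscript $c$ on $t$, or on the functions in (4.7) below, denotes the argument $x+c\lambda$. Likewise put $F_k=f(x+k\lambda)$ and $F_{\pm k}=F_kF_{-k}$. All these subscripts have period $10$.

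We encode the fusion hierarchy by a polygon in $\mathbb C^3$, as in the theory of friezes [10]. For even $k$, define vectors $\psi_k$ by $\det(\psi_0,\psi_2,\psi_4)=F_1F_2F_3$ and
$$F_{k+1}F_{k+2}F_{k+3}\,\psi_{k+6}=F_{k+1}t_{k+7/2}\,\psi_{k+4}-F_{k+5}t_{k+5/2}\,\psi_{k+2}+F_{k+3}F_{k+4}F_{k+5}\,\psi_k. \tag{4.1}$$
For odd $k$, define them by
$$\psi_{k-1}\times\psi_{k+1}=F_k\psi_k. \tag{4.2}$$
Write $(a|b)=\psi_a\cdot\psi_b$ when $a-b$ is odd. Taking determinants in (4.1) gives $\det(\psi_k,\psi_{k+2},\psi_{k+4})=F_{k+1}F_{k+2}F_{k+3}$ and
$$(a|a+1)=0,\qquad(a|a+3)=F_{a+1}F_{a+2},\qquad(a|a+5)=t_{a+5/2}. \tag{4.3}$$
It follows that (4.1) and (4.2) hold for all $k$. By periodicity there is $M\in SL_3$ with $\psi_{k+10}=M\psi_k$ for even $k$, and $\psi_{k+10}=M^{-T}\psi_k$ for odd $k$.

By an *invariant* we mean a polynomial in the $\psi_k$ that does not depend on the choice of initial basis. On invariants, raising all indices by one is the shift $x\to x+\lambda$. Under $x\to x+i\epsilon$, each $\psi_k$ can be given the multiplier of $F_k$. The reflection $x\to-\bar x$ corresponds to $\psi_k\to-\overline{\psi_{-k}}$.

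**Lemma 3.** *Invariants, and $\mathrm{tr}\,M$, are entire functions of $x$.*

*Proof.* First let the $v_j$ be distinct. At a given point, the $F_k$ can vanish only for one residue of $k$ modulo $10$, and then simply. We may take this residue to be $2$. At such a point, (2.3), (F1) and (F2) give
$$t_{1/2}t_{7/2}=F_{-1}F_0F_4F_5,\qquad t_{1/2}t_{5/2}=F_{-1}F_4t_{3/2},$$
and hence $t_{3/2}t_{7/2}=F_0F_5t_{5/2}$.

Start from a holomorphic basis $\psi_{-2},\psi_0,\psi_2$. At the point, $F_{-1}F_0F_1\psi_4=F_{-1}t_{3/2}\psi_2-F_3t_{1/2}\psi_0$. The relations above then make the right side of (4.1) vanish for $k=0$. So $\psi_6$ is holomorphic, and so are $\psi_8,\psi_{10},\psi_{12}$ and $M$. All the even vectors are now holomorphic, and the odd ones follow from (4.2).

Each invariant is a polynomial in the transfer matrices divided by a product of the $F_k$. Cauchy's formula therefore extends the result to coincident $v_j$. ∎

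**Lemma 4.** *For each eigenvalue there is a constant $\mu=\pm1$ such that $M-\mu$ has rank at most one.*

*Proof.* Let $\mathcal A_n$ be the quotient of $\mathcal V(u)\otimes\mathcal V(u+2\lambda)\otimes\cdots$, with $n$ factors, by all copies of $\mathcal E$. We first examine the algebra $\mathcal A=\bigoplus_n\mathcal A_n$ at $p=0$.

Write $z$ for a flat step and $y_{ab}$ for a step with $b=a\pm1$. Put $\gamma_0=2\cos\lambda$ and $\tau=S_2/S_1=(1+\sqrt5)/2$. The critical weights show that $\mathcal E$ imposes the relations
$$zy_{ab}+y_{ab}z=0,\qquad\gamma_0z^2+\sum_b(S_b/S_a)^{1/2}y_{ab}y_{ba}=0\quad\text{at height }a. \tag{4.4}$$
This is a variant of the central extensions of Etingof and Rains [11]. The quotient $\mathcal A/z\mathcal A$ is the preprojective algebra of $A_4$. Let $\mathbb A$ be the adjacency matrix of $A_4$. In degree $k$ this algebra has dimension matrix $U_k$, where $\sum_kU_k\xi^k\equiv(1-\mathbb A\xi+\xi^2)^{-1}$ through degree four and $U_k=0$ for $k\ge4$ [11, Section 2]. Its total dimension is $20$, so $\dim\mathcal A_n\le20$.

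The relations (4.4) have two irreducible representations, in which $z=(-1)^a$ and $y_{ab}=y_{ba}=ic_{ab}$:

- $\Pi_1$ has one state at each height, with $c_{12}^2=c_{34}^2=\gamma_0\tau^{-1/2}$ and $c_{23}^2=\gamma_0\tau^{-2}$.
- $\Pi_2$ has one state at each of the heights $2,3$, with $c_{23}^2=\gamma_0$.

In these representations $z$ acts as an invertible element of degree zero. The images of the $\mathcal A_n$ therefore increase with $n$. By Burnside's theorem they eventually fill $\mathrm{End}\,\Pi_1\oplus\mathrm{End}\,\Pi_2$, which has dimension $20$. Consequently multiplication by $z$ is injective, $\mathcal A_n$ has dimension matrix $\sum_{k\le n}U_k$, and
$$\mathcal A_n\cong\mathrm{End}\,\Pi_1\oplus\mathrm{End}\,\Pi_2\qquad(n\ge3).$$

Now consider, for $1\le n\le4$, the complex
$$0\to\mathcal A_{n-3}\otimes\Omega\to\mathcal A_{n-2}\otimes\mathcal E\to\mathcal A_{n-1}\otimes\mathcal V\to\mathcal A_n\to0. \tag{4.5}$$
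It is exact at the last two places by definition. At $p=0$, (4.4) shows that each state of $\Omega$ has a non-zero component along $z\otimes(\gamma_0z^2+\cdots)$. So the first map is injective. The alternating sum of dimensions vanishes, because
$$(1-\xi)(1-\mathbb A\xi+\xi^2)=1-(1+\mathbb A)\xi+(1+\mathbb A)\xi^2-\xi^3 .$$
Thus (4.5) is exact at $p=0$. By induction on $n$ and semicontinuity of rank, it remains exact for small $p$. By (F2) and (F3), the resulting recurrence for transfer matrices is the pairing of (4.1) with $\psi_0$. Hence
$$T_{\mathcal A_n}(x+4\lambda)=F_3F_4\cdots F_{2n}\,(0|2n+3),\qquad1\le n\le4 .$$

Next, insert the image of $X(3\lambda)$ between two copies of $\mathcal A_3$. This gives an intertwiner
$$\mathcal A_3\otimes\mathrm{Im}X(3\lambda)\otimes\mathcal A_3\to\mathcal A_4\otimes\mathcal A_4 .$$
At $p=0$ the inserted vector is $z\otimes z+\sum_b(S_b/S_a)^{1/2}y_{ab}\otimes y_{ba}$. On the block $\mathrm{End}\,\Pi_i\otimes\mathrm{End}\,\Pi_j$ the map acts on the middle height as $1-J$. The matrix $J$ is similar to the symmetric tridiagonal matrix with off-diagonal entries $c^{(i)}_{ab}c^{(j)}_{ab}$ on the common heights. In each case its eigenvalues lie among $\pm\gamma_0$ and $\pm\gamma_0/\tau$. Since $\gamma_0^2=3-\tau$, none equals $1$.

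The map is therefore bijective at $p=0$, and so for small $p$. Equating transfer matrices and cancelling the scalar factors gives
$$(0|11)(9|20)=(0|9)(11|20). \tag{4.6}$$
After clearing denominators, this is an operator identity analytic in $p$. It thus holds for all $p\in(-1,1)$.

Put $A_a=(a+10|a+1)$ and $B_a=(a-10|a+1)$. Then (4.6) reads $B_aB_{a-1}=A_aA_{a-1}$. If $A_a$ vanishes identically, then so does $B_a$, and we put $K_0=M$. Otherwise $\beta=B_a/A_a$ is the same for all even $a$, and we put $K_0=M^{-1}-\beta M$.

In both cases $K_0\psi_a$ is orthogonal to $\psi_{a\pm1}$ for all even $a$. Every such $\psi_a$ is therefore an eigenvector of $K_0$. Four consecutive ones are in general position, because $t\not\equiv0$. So $K_0$ is scalar.

It follows that $M$ satisfies a quadratic equation. Hence $M-\mu$ has rank at most one for some $\mu$, and the eigenvalues of $M$ are $\mu,\mu,\mu^{-2}$. By Lemma 3, $\mathrm{tr}\,M$ is entire and elliptic, hence constant. The shift $x\to x+\lambda$ exchanges even and odd vectors, so $\mathrm{tr}\,M=\mathrm{tr}\,M^{-1}$. This is the equation $(\mu-1)^3(\mu+1)=0$. ∎

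Put $\sigma=-\mu$. Since $\mathrm{tr}\,M=1+2\mu$, this sign is unchanged when $p$ and the $v_j$ vary continuously.

With $\xi_k=\psi_{k-2}\times\psi_{k+2}$, define five entire functions by
$$\begin{gathered}P_c=(c-\tfrac72|c+\tfrac72),\qquad Q_c=\det(\psi_{c-4},\psi_c,\psi_{c+4}),\qquad Z_c=\xi_{c-7/2}\cdot\xi_{c+7/2},\\
U_c=\det(\psi_{c-5},\xi_c,\psi_{c+5}),\qquad V_c=\det(\xi_{c-5},\psi_c,\xi_{c+5}).\end{gathered} \tag{4.7}$$
We use the identity $(a\times b)\cdot(c\times d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)$. With (4.2) and (4.3), it gives $\xi_{-2}\times\xi_2=Q_0\psi_0$ and $\xi_2\cdot\xi_5=F_1F_2F_5F_6$, and then
$$\begin{aligned}t_{-3/2}t_{3/2}&=F_{\pm2}F_{\pm3}+F_0Q_0,\\P_{-3/2}P_{3/2}&=F_{\pm3}F_{\pm4}+U_0,\\Z_{-3/2}Z_{3/2}&=F_{\pm1}F_{\pm2}F_{\pm5}F_{\pm6}+Q_0V_0 .\end{aligned} \tag{4.8}$$
Expanding the determinant of the $(a|b)$ with $a=-4,0,4$ and $b=-1,3,7$ gives
$$Q_0Q_3=F_{-3}F_{-2}F_1F_2F_5F_6+t_{3/2}Z_{3/2}. \tag{4.9}$$

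Two further relations depend on Lemma 4. Write $(M-\mu)y=(e^*\!\cdot y)\,e$. Then $(M^{-T}-\mu)y=\sigma(e\cdot y)\,e^*$. Put $q_a=e^*\!\cdot\psi_a$ for even $a$ and $q_b=e\cdot\psi_b$ for odd $b$. These have period $10$, and
$$(a+10|b)=\mu(a|b)+q_aq_b,\qquad(a|b+10)=\mu(a|b)+\sigma q_aq_b. \tag{4.10}$$
Let $\Delta_0=\det(\psi_0,\xi_5,e)$ and $\Delta_3=\det(\psi_3,\xi_8,e^*)$. Then
$$U_5=q_0\Delta_0,\qquad U_8=\sigma q_3\Delta_3,\qquad V_0=\sigma(e^*\!\cdot\xi_{-5})\Delta_0,\qquad V_3=(e\cdot\xi_{-2})\Delta_3 .$$
Abbreviate $A=F_1F_2$, $B=F_4F_5$, $C=F_8F_9$, $\bar B=B-q_3q_6$ and $\bar C=C-q_0q_7$. From (4.10),
$$\begin{gathered}P_{13/2}=q_0q_3-\sigma A,\qquad Z_{3/2}=\bar B\bar C-\sigma q_6q_7A=(e^*\!\cdot\xi_{-5})(e\cdot\xi_{-2})-\sigma BC,\\
\Delta_0=\mu q_3\bar C-q_7A,\qquad\Delta_3=\mu q_6A-q_0\bar B .\end{gathered}$$
Both $\Delta_0\Delta_3$ and $ABC+\sigma P_{13/2}Z_{3/2}$ expand to
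$$A(B\bar C+C\bar B-2\bar B\bar C)+\sigma q_0q_3\bar B\bar C+\sigma q_6q_7A^2 .$$
Therefore
$$\begin{aligned}U_5U_8&=(P_{13/2}+\sigma A)(P_{13/2}Z_{3/2}+\sigma ABC),\\V_0V_3&=(Z_{3/2}+\sigma BC)(P_{13/2}Z_{3/2}+\sigma ABC).\end{aligned} \tag{4.11}$$

The integers of Table 1 now appear in the scalar factors. Put
$$\varphi_j(x)=\prod_af\big(x+\tfrac{9-a}2\delta\big)\,f\big(x-\tfrac{9-a}2\delta\big).$$
Modulo $\pi$, the factors $F_{\pm k}$ with $k=2,\frac92,1,\frac52,4,\frac12,3,\frac72,0$ are those with $a=1,\dots,9$ respectively. Define
$$\begin{gathered}Y_1=\frac{\sigma P_5}{\varphi_1},\qquad Y_2=\frac{F_5Q_5}{\varphi_2},\qquad Y_3=\frac{\sigma Z_0}{\varphi_3},\qquad Y_4=\frac{U_0}{\varphi_4},\\
Y_5=\frac{t_0Z_0}{\varphi_5},\qquad Y_6=\sigma Y_1Y_3,\qquad Y_7=\frac{Q_5V_5}{\varphi_7}.\end{gathered}$$
These functions have periods $\pi$ and $i\epsilon$, and satisfy $Y_j(-\bar x)=\overline{Y_j(x)}$.

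A superscript $\pm$ will denote a shift of $x$ by $\pm\delta/2$. Modulo $\pi$, this shifts subscripts by $\pm7/2$. Write $j\sim k$ for adjacency on the $E_7$ diagram, which is the chain $2,5,7,6,4,1$ with $3$ attached to $7$. Table 1 shows that
$$\varphi_j^+\varphi_j^-=\prod_{k\sim j}\varphi_k ,$$
with an extra factor $F_5^+F_5^-$ on the right for $j=2$. Relations (4.8), (4.9) and (4.11) then give $t^+t^-=\varphi_2(1+Y_2)$ and
$$Y_j^+Y_j^-=\prod_{k\sim j}(1+Y_k). \tag{4.12}$$
This is the $E_7$ $Y$-system found for the largest eigenvalue sector in [8]. Here it holds for every eigenvalue.

## 5. The dilute $A_4$ model and the $E_7$ mass spectrum

We first bound the $Y_j$. They are holomorphic in $|\mathrm{Re}\,x-\pi/2|\le\delta/2$, which is the region between the strip and its translate by $\pi$. Let $e^{B_j}$ be the maximum of $\max(1,|Y_j|)$ there.

On the central line of this region, $Y_j^+$ and $Y_j^-$ are complex conjugates. So (4.12) and the maximum principle give
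$$2B_j-\sum_{k\sim j}B_k\le3\log2 .$$
The inverse Cartan matrix has positive entries. Hence the $B_j$ are bounded by an absolute constant.

Put $G_j(x)=\prod_mg_j(x-v_m)$ and $y_j=G_jY_j$. The zeros of $G_j$ cancel those of $\varphi_j$ in the strip, and $|G_j|=1$ on its edges. The $y_j$ are thus holomorphic and uniformly bounded in the strip. By (1.2), $G_j^+G_j^-=\prod_{k\sim j}G_k$. Therefore
$$y_j^+y_j^-=\prod_{k\sim j}(y_k+G_k),\qquad s^+s^-=y_2+G_2,\qquad y_6=\sigma y_1y_3. \tag{5.1}$$
The second relation uses $\rho(x+\pi/2)/\kappa^+\kappa^-=g_2(x)$. To check it, note that both sides are periodic and holomorphic in the strip, with the same zeros. Both are positive on the imaginary axis, and both have modulus one on the edges, by (2.4).

Now consider ground states as $N\to\infty$, with arbitrary imaginary $v_m$. Inside the strip $G_j\to0$, and $s\to1$ by (2.7). Any limit of the $y_j$ thus has $y_2=1$ and satisfies $y_j^+y_j^-=\prod_{k\sim j}y_k$. This gives $y_5=y_7=1$ and $y_3^+y_3^-=1$. So $y_3$ extends to an entire elliptic function, and equals $\pm1$. The remaining equations give $y_4=1$ and $y_1=y_3=y_6=\sigma$.

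Put $\sigma_j=\sigma$ for odd particles and $\sigma_j=1$ for even ones. For large $N$, the functions $\ell_j=\log(\sigma_jy_j)$ are then small on $|\mathrm{Re}\,x|\le\delta/2$, uniformly in the $v_m$.

Let $\mathcal I$ be the adjacency matrix of $E_7$, and write $D\ell=\ell^++\ell^-$. Taking logarithms in (5.1) gives, on the imaginary axis,
$$\ell=(D-\mathcal I)^{-1}\mathcal I\,\mathcal L,\qquad\log s=\big[(D-\mathcal I)^{-1}\mathcal L\big]_2,\qquad\mathcal L_k=\log(1+\sigma_kG_ke^{-\ell_k}). \tag{5.2}$$
On the $n$th Fourier mode, $D$ acts as $2\cosh(\pi n\delta/\epsilon)$. So $D^{-1}$ is convolution with a positive smooth kernel of mass $1/2$. Since $\|\mathcal I\|<2$, the series $(D-\mathcal I)^{-1}=\sum_n\mathcal I^nD^{-n-1}$ converges, and all its entries have strictly positive kernels. In particular
$$\log s(0)=\sum_k\int_0^\epsilon\Phi_k(\theta)\,\mathcal L_k(i\theta)\,d\theta,\qquad\Phi_k>0. \tag{5.3}$$

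When $\sup|G_k|$ is small, the first equation in (5.2) is a contraction. Its small solution is unique, and is a convergent power series in the $\sigma_kG_k$. For a suitable constant $C$, this series is majorised by the analytic solution $\ell(G)$ of $\ell=-C\log(1-Ge^{\ell})$. So the term of degree $n$ in (5.3) is an integral against a measure of total variation at most $C^n$, after enlarging $C$. This measure does not depend on $\sigma$, $N$ or the $v_m$.

To reach the excited states we exchange rows and columns, as in the thermodynamic Bethe Ansatz [12,13]. Let $s$ run over the eigenvalues of the homogeneous model of width $N$. Let $s'$ run over those of the model of even width $N'$ with inhomogeneities $v_1,\dots,v_{N'}$. Crossing symmetry on the torus gives
$$\sum_s\prod_{m=1}^{N'}s(v_m)=\sum_{s'}s'(0)^N. \tag{5.4}$$

**Lemma 5.** *For large $N'$ there is exactly one ground state with $\sigma=1$. For $p>0$ the other ground state has $\sigma=-1$.*

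*Proof.* We may take all $v_m=0$. By (1.3) and (2.9),
$$m_1<m_2<m_3<m_4<2m_1<m_5,\,m_6,\,m_7. \tag{5.5}$$
For large $N'$ the term $k=1$ therefore dominates (5.3), and $\log s'(0)$ has the sign of $\sigma$. Now let $N\to\infty$ in (5.4). The left side is at least $1-o(1)$, so some $|s'(0)|\ge1$. Hence some ground state has $\sigma=1$.

For $p>0$ we may deform $p$ to a small positive value. All allowed weights at $u=3\lambda/2$ are then positive, as they are at $p=0$. The largest eigenvalue is simple by the Perron–Frobenius theorem. Two ground states with the same $\sigma$ would coincide, by uniqueness in (5.2). So the second has $\sigma=-1$. ∎

Call a finite collection $\omega=\{(j_i,\theta_i)\}$ a *configuration*, and let $R_\omega$ be the product (1.4). Put $d(\omega)=1$ if $p<0$. If $p>0$, put $d(\omega)=2$ or $0$ according as the number of odd particles is even or odd. Since the $g_j$ are even functions,
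$$\prod_iG_{j_i}(i\theta_i)=\prod_mR_\omega(v_m).$$
Exponentiate $N$ times the series (5.3), and sum over the ground states. By (2.7), the other eigenvalues in (5.4) are exponentially small in $N$. For all large even $N'$ we obtain
$$\sum_s\prod_ms(v_m)=\int d(\omega)\prod_mR_\omega(v_m)\,d\nu_N(\omega)+O(3^{N'}e^{-cN}), \tag{5.6}$$
with $c>0$. The signed measure $\nu_N$ does not depend on $N'$ or the $v_m$. Its $n$-particle part $\nu_{N,n}$ satisfies, in total variation,
$$\|\nu_{N,n}\|\le(CN)^n,\qquad d\nu_{N,n}=\frac{N^n}{n!}\prod_i\Phi_{j_i}(\theta_i)\,d\theta_i+O(N^{n-1}). \tag{5.7}$$
The second estimate is for fixed $n$.

*Proof of Theorem 2.* Let $\mathcal S$ be the set of $i\epsilon$-periodic holomorphic functions in the strip which are bounded by $3$ and real on the imaginary axis. It is compact in the supremum norm on that axis. For large $N$ it contains every $s$, and it contains every $R_\omega$.

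Fix $R\in\mathcal S$, non-negative on the axis and not identically zero. Fix a small neighbourhood $\mathcal U$ of $\{R,-R\}$, and an imaginary $v_0$ with $R(v_0)>0$. By the Stone–Weierstrass theorem there is a function
$$\Psi(s)=s(v_0)^2\,\Psi_0(s)^2,\qquad\Psi(R)>1,\qquad\Psi\le\tfrac12\ \text{ outside }\mathcal U,$$
where $\Psi_0$ is an even real polynomial in finitely many values $s(v)$, with $v$ imaginary.

Let $l$ be an integer of order $(\log N)^2$, and put $\Sigma_l=\sum_s\Psi(s)^l$. The monomials of $\Psi^l$ have even degrees between $2l$ and $O(l)$. The moduli of their coefficients sum to $e^{O(l)}$. So (5.6) applies to each monomial, and the total error is $o(1)$.

For an $n$-particle configuration, $\Psi(R_\omega)\le Ce^{-2nm_1}$. By (5.7), the configurations with $R_\omega\notin\mathcal U$ therefore contribute at most
$$\sum_n(CN)^n\min\big(\tfrac12,\,Ce^{-2nm_1}\big)^l=o(1).$$
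Hence
$$\Sigma_l=\int_{R_\omega\in\mathcal U}d(\omega)\,\Psi(R_\omega)^l\,d\nu_N(\omega)+o(1). \tag{5.8}$$

*There are no other excitations.* Suppose $R$ is a limit ratio, so that $R\ge0$ on the axis by Lemma 2. The functions $R_\omega$ with $d(\omega)\ne0$ are non-negative there, and together with $0$ they form a closed set. If $R$ is not among them, we may choose $\mathcal U$ to contain none of them. Then $\Sigma_l=o(1)$. But along a sequence of $N$ there is an eigenvalue with $\Psi(s)>1$. This is a contradiction.

*Every allowed excitation occurs.* Suppose $R=R_{\omega_0}$ with $d(\omega_0)\ne0$. For small $\mathcal U$, all $R_\omega\in\mathcal U$ have the same number of zeros on each vertical line. Let $n_j$ be the number of particles of type $j$. By Table 1, the zeros determine
$$n_2,\quad n_4,\quad n_5,\quad n_7,\quad n_1+n_6,\quad n_3+n_6 .$$
Since $g_6=g_1g_3$, a particle $6$ can be replaced by particles $1$ and $3$ without changing $R_\omega$. We make this replacement as often as the condition $d(\omega)\ne0$ permits. The result has the largest particle number $n$ possible in $\mathcal U$.

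The maximum $\Psi_*>1$ of $\Psi(R_\omega)$, over configurations with $d(\omega)\neq0$, is thus attained at an $n$-particle configuration. On a cube of side $1/l$ about it, $\Psi^l\ge c\Psi_*^l$. The error in (5.7), and the configurations with fewer particles, contribute $O(N^{n-1}\Psi_*^l)$. So (5.8) gives, for large $N$,
$$c\,N^nl^{-n}\,\Psi_*^l\le\Sigma_l\le C\,N^n\,\Psi_*^l .$$
If no eigenvalue lay in $\mathcal U$, we would have $\Sigma_{2l}\le2^{-l}\Sigma_l$. This contradicts the two bounds.

For all large $N$ there is therefore an eigenvalue in $\mathcal U$. By Lemma 2 it lies near $R$ and not near $-R$. Shrinking $\mathcal U$ shows that $R$ is a limit ratio. The ground states were counted in Section 3, and the gaps follow from (5.5). ∎

Expanding (1.3) as in [5] gives
$$m_j=2\sum_a\log\frac{\vartheta_4(\frac{a\pi}{36}+\frac\pi4,|p|^{5/9})}{\vartheta_4(\frac{a\pi}{36}-\frac\pi4,|p|^{5/9})}\sim8\,|p|^{5/9}\sum_a\sin\frac{a\pi}{18}\qquad\text{as }p\to0 .$$
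These are the $E_7$ masses. The ratio of the gaps in regimes $2^+$ and $2^-$ tends to $m_2/m_1=2\cos(5\pi/18)$.

## 6. Discussion

Theorem 2 proves the $A_4$ conjecture of [5] at every value of the nome. It also gives all rapidities and all multi-particle limits, and excludes any further excitation. The absence of the first and third masses in regime $2^+$, seen numerically in [5], comes from cancellation between the two ground states in (5.6).

Particle 6 needs a comment. Because $g_6=g_1g_3$, its band lies on the edge of the continuum of particles 1 and 3. As a limit ratio it therefore occurs for both signs of $p$.

We have not used the truncation $T^{(8,0)}=T^{(9,0)}=0$ of the fusion hierarchy stated in [8,9], and it cannot hold for every eigenvalue. It would make $M^2$ scalar. For $\sigma=-1$ this forces $M=1$, and so $Y_1\equiv-1$. That contradicts $G_1Y_1\to-1$ for the second ground state of regime $2^+$. The weaker relation (4.6) holds in every sector.

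For $L=6$, Theorem 1 proves the conjectured lightest $E_6$ excitation and shows that the gap is the same in regimes $2^\pm$. For every $L\ge5$ it gives
$$m_1\sim4\sqrt3\,|p|^{2(L+1)/(3(L+2))}\qquad\text{as }p\to0 .$$
We have not proved the heavier $E_6$ masses. For $L=6$ the intertwiner used in Lemma 4 is singular at $p=0$, so a different closure relation is needed.
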